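\documentclass[letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Solid minors and Whittaker measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Corwin, O'Connell, Sepp\"al\"ainen and Zygouras that the geometric RSK correspondence sends inverse-gamma weights to a Whittaker measure, including the Laplace transform formula for the log-gamma polymer and the entrance law. The input and the output of the correspondence are read from the solid minors of one matrix, starting from opposite corners. The law of the output then follows from a triangular change of variables and a telescoping sum.
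\end{abstract}
\maketitle

\section{Introduction}

Under the Robinson-Schensted-Knuth (RSK) correspondence, a matrix of non-negative integers becomes a pair of semistandard tableaux with a common shape, and its row and column sums become their types. Comparing generating functions gives the Cauchy-Littlewood identity
\[
\prod_{i,j}(1-p_iq_j)^{-1}=\sum_\lambda s_\lambda(p)s_\lambda(q).
\]
In probabilistic terms, independent geometric entries with parameters $p_iq_j$ produce a shape whose law is proportional to $s_\lambda(p)s_\lambda(q)$.

Kirillov \cite{Kir} and Noumi and Yamada \cite{NY} lifted the correspondence to matrices with positive real entries. Corwin, O'Connell, Sepp\"al\"ainen and Zygouras \cite{COSZ} discovered that, for this geometric RSK correspondence, inverse-gamma weights take the place of geometric ones and $GL(N,\R)$-Whittaker functions $\Psi_\lambda$ take the place of Schur functions. For an $N\times N$ matrix with parameters $\hat\theta_m+\theta_j$, the shape has law
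\[
\prod_{m,j}\Gamma(\hat\theta_m+\theta_j)^{-1}\,e^{-1/y_N}\,\Psi_\theta(y)\Psi_{\hat\theta}(y)\prod_i\frac{dy_i}{y_i}.
\]
The coordinate $y_1$ is the partition function of the log-gamma polymer \cite{Se}, and the resulting formula for its Laplace transform led to Tracy-Widom asymptotics \cite{BCR}. We reprove all five parts of their main result \cite[Theorem 3.9]{COSZ}, stated below as Theorem \ref{main}.

The proof in \cite{COSZ} intertwines two Markov kernels, diagonalizes one of them, and reaches the empty initial pattern through a singular limit, the entrance law. The simplest proof known to us of the law of the output is that of O'Connell, Sepp\"al\"ainen and Zygouras \cite{OSZ}. They factor the correspondence into local moves, show that each move preserves volume, and prove an energy identity by induction along the moves. They then identify the composite map with row insertion, which is in turn identified with lattice paths by \cite{NY}. The survey \cite{Zy} remarks that volume preservation seems hard to obtain from the matrix formulation.

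We work directly with the lattice paths, and find the law of the output with no algorithm and no induction on the size of the input. Let $X$ be the matrix of partition functions between two adjacent sides of the rectangle. Its solid minors taken from one corner encode the weights, and those taken from the opposite corner encode the output. Both systems are triangular in the entries of $X$, which gives volume preservation. Shifting one row of a minor and evaluating the result in two ways gives the energy identity. Row insertion is needed only for the assertions that mention it. The entrance law reduces to the fact that a triangular matrix, conjugated by $\operatorname{diag}(1,\e,\e^2,\dots)$, tends to its diagonal part.

Much of this has antecedents. The matrix $X$ and the bijection between its two systems of minors appear in \cite[\S3]{NY} and in Danilov and Koshevoy \cite[\S2]{DK}. Up to conventions the resulting map is the geometric Burge correspondence of Bisi, O'Connell and Zygouras \cite{BOZ}. The volume and energy statements are due to \cite{OSZ} for geometric RSK; see \cite[\S4]{BOZ} for the Burge version. The case of one diagonal in Lemma \ref{vacancy} is also in \cite{OSZ}. Writing such energies as sums of ratios of minors, and such volume forms in terms of boundary minors, is familiar from Berenstein and Kazhdan \cite{BK} and Marsh and Rietsch \cite{MR}. The passage to integral formulas follows \cite{COSZ,OSZ}, and the rescaling and convexity used for the entrance law come from \cite{COSZ,OC,Ri}. Our contribution is the direct proof of Proposition \ref{key} and the shorter treatment of the entrance law. Besides standard analysis, the proof of Theorem \ref{main} quotes only the Lindstr\"om-Gessel-Viennot lemma and the Plancherel theorem for Whittaker functions.

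Section \ref{sec:rsk} describes the correspondence in three ways. Section \ref{sec:random} introduces Whittaker functions and states the theorem, together with the intertwining relation of \cite{COSZ}, which is now a corollary. The proofs occupy Section \ref{sec:proofs}.

\section{Geometric RSK correspondence}\label{sec:rsk}

Throughout, $n\ge N\ge1$ and $\R_+=(0,\infty)$. For an array $u$ of positive variables, $du/u$ denotes $\prod_a du_a/u_a$.

A \emph{pattern} of height $h\ge N$ is an array $z=(z_{k\ell}:1\le k\le h,\ 1\le\ell\le k\wedge N)$ of positive numbers. Its \emph{shape} is the bottom row $(z_{h1},\dots,z_{hN})$. Its \emph{type} and \emph{energy} are
\[
x_k(z)=\frac{\prod_\ell z_{k\ell}}{\prod_\ell z_{k-1,\ell}}\quad(1\le k\le h),
\qquad
\F(z)=\sum\frac{z_{k\ell}}{z_{k+1,\ell}}+\sum\frac{z_{k+1,\ell+1}}{z_{k\ell}},
\]
where the sums contain all ratios whose two entries exist. We write $x(z)^\lambda=\prod_kx_k(z)^{\lambda_k}$. Let $\T$ be the set of patterns of height $N$, and $\T_h(y)$ the set of patterns of height $h$ and shape $y$. Integrals over $\T_h(y)$ are taken in the entries above the bottom row.

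\subsection{Geometric RSK via non-intersecting lattice paths}

Let $d=(d_{mj})\in\R_+^{n\times N}$ have rows $d^{[1]},\dots,d^{[n]}$. The weight of a family of paths is the product of the weights of the cells it covers. For $1\le\ell\le k\le N$, let $\tau_{k\ell}$ be the total weight of the families of $\ell$ disjoint paths, with steps $(1,0)$ and $(0,1)$, from $(1,1),\dots,(1,\ell)$ to $(n,k+1-\ell),\dots,(n,k)$. The $P$-pattern $z(n)\in\T$ of $d$ is defined by
\begin{equation}\label{paths}
z_{k1}(n)\cdots z_{k\ell}(n)=\tau_{k\ell}.
\end{equation}
In particular $z_{N1}(n)$ is the polymer partition function from $(1,1)$ to $(n,N)$.

We use the Lindstr\"om-Gessel-Viennot (LGV) lemma \cite{Li,GV} in the following form. In a finite acyclic directed graph with weighted vertices, let $X_{ij}$ be the total weight of the paths from source $i$ to sink $j$. Suppose that disjoint paths can join a set $I$ of sources to a set $J$ of sinks, $|I|=|J|$, only in increasing order. Then the minor $\det X_{I,J}$ is the total weight of these disjoint families. In both applications below the hypothesis holds by planarity.

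\subsection{Geometric RSK via solid minors}

A \emph{block} of a matrix $X$ is a square submatrix with consecutive rows and consecutive columns. Let $A_{ij}$ be the determinant of the largest block with lower right corner $(i,j)$, and $B_{ij}$ that of the largest block with upper left corner $(i,j)$. Both are $1$ if $(i,j)$ lies outside the matrix. Expansion along the last row gives
\begin{equation}\label{tri}
A_{ij}=A_{i-1,j-1}X_{ij}+\bigl(\text{a polynomial in the other $X_{ab}$ with $a\le i$, $b\le j$}\bigr).
\end{equation}
Thus any positive values of the $A_{ij}$ determine the entries of $X$ one at a time, uniquely and smoothly.

Reverse the rows of $d$ by setting $w_{ij}=d_{n+1-i,j}$, so that paths now step from $(i,j)$ to $(i-1,j)$ or $(i,j+1)$. Call $(i,1)$ \emph{source} $i$ and $(1,j)$ \emph{sink} $j$. Let $X=X(w)$ be the $n\times N$ matrix in which $X_{ij}$ is the total weight of the paths from source $i$ to sink $j$, and put
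\[
t_{ij}=B_{ij}/B_{i+1,j+1}.
\]
Let $D_c$ be the diagonal of cells $(i,j)$ with $i-j=c$. The following proposition, proved in Section \ref{sec:key}, is the algebraic core of the paper.

\begin{proposition}\label{key}
The map $w\mapsto t$ is a diffeomorphism of $\R_+^{n\times N}$ with these properties.
\begin{enumerate}
\item[(a)] $z_{k\ell}(n)=t_{n+1-\ell,\,k+1-\ell}$ for $1\le\ell\le k\le N$.
\item[(b)] If $(a,b)$ is the last cell of $D_c$, then $\prod_{(i,j)\in D_c}t_{ij}=\prod_{i\le a,\,j\le b}w_{ij}$.
\item[(c)] $dw/w=dt/t$.
\item[(d)] $\displaystyle\sum_{i,j}\frac1{w_{ij}}=\frac1{t_{11}}+\sum_{i\ge2,\,j}\frac{t_{i-1,j}}{t_{ij}}+\sum_{i,\,j\ge2}\frac{t_{i,j-1}}{t_{ij}}$.
\end{enumerate}
\end{proposition}

\begin{example}
For $n=N=2$ we may take
\[
w=\begin{pmatrix}1&2\\3&4\end{pmatrix},\qquad
X=\begin{pmatrix}1&2\\3&30\end{pmatrix},\qquad
t=\begin{pmatrix}4/5&2\\3&30\end{pmatrix}.
\]
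The three terms on the right of (d) are $1+\frac14$, $\frac13$ and $\frac12$. Each is the sum of $1/w_{ij}$ over one diagonal, and the proof of (d) will proceed diagonal by diagonal.
\end{example}

\subsection{Geometric RSK via row insertion}

Inserting a positive word $b=(b_\ell,\dots,b_N)$ into a positive word $\xi=(\xi_\ell,\dots,\xi_N)$ produces a new word $\xi'$ and an output $b'$, given by $\xi'_{\ell-1}=0$ and
\begin{equation}\label{ins}
\xi'_k=b_k(\xi'_{k-1}+\xi_k)\quad(\ell\le k\le N),\qquad
b'_k=b_k\frac{\xi_k\,\xi'_{k-1}}{\xi_{k-1}\,\xi'_k}\quad(\ell<k\le N).
\end{equation}
If $\xi$ is empty, then $\xi'_k=b_\ell\cdots b_k$ and there is no output. A pattern $z\in\T$ consists of the words $z_\ell=(z_{\ell\ell},\dots,z_{N\ell})$. To form $z\leftarrow b$ for $b\in\R_+^N$, insert $b$ into $z_1$, the output into $z_2$, and so on. The empty pattern is full after $N$ insertions.

By \eqref{tri}, for each $z\in\T$ there is a unique upper triangular $N\times N$ matrix $H(z)$ whose minors satisfy
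\begin{equation}\label{Hdef}
A_{\ell k}=z_{k1}\cdots z_{k\ell}\qquad(1\le\ell\le k\le N).
\end{equation}
It depends continuously on $z$, and its diagonal is $x(z)$. Let $U(b)$ be the upper triangular matrix with entries $b_i\cdots b_j$, $i\le j$. The next result is due to Noumi and Yamada \cite{NY}; we include a proof for completeness.

\begin{proposition}\label{NYprop}
We have $H(z\leftarrow b)=H(z)U(b)$. Inserting $d^{[1]},\dots,d^{[n]}$ into the empty pattern gives the pattern $z(n)$ of \eqref{paths}, and $H(z(n))=U(d^{[1]})\cdots U(d^{[n]})$.
\end{proposition}

\begin{proof}
For $b=(b_\ell,\dots,b_N)$ put $U_\ell(b)=I_{\ell-1}\oplus U(b)$, and let $U_{N+1}=I$. The inverse of $U(b)$ is bidiagonal, with diagonal entries $1/b_k$ and superdiagonal entries $-1$. Put $V_\ell(\xi)=U_\ell(\xi_\ell,\xi_{\ell+1}/\xi_\ell,\dots,\xi_N/\xi_{N-1})$. Then
\[
V_\ell(\xi)U_\ell(b)=U_{\ell+1}(b')V_\ell(\xi').
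\]
Indeed, invert both sides. The second superdiagonals agree, and the diagonals agree by the definitions of $\xi'_\ell$ and $b'$. The superdiagonals agree because, by \eqref{ins}, for $\ell\le k<N$,
\[
\frac1{b_k}+\frac{\xi_k}{\xi_{k+1}}
=\frac{\xi'_{k-1}+\xi_k}{\xi'_k}+\frac{\xi_k}{\xi_{k+1}}
=\frac{\xi'_{k-1}}{\xi'_k}+\frac1{b'_{k+1}}.
\]
The relation also holds for empty $\xi$ if empty words are assigned the matrix $I$. Hence $V(z)=V_N(z_N)\cdots V_1(z_1)$ satisfies $V(z\leftarrow b)=V(z)U(b)$.

To see that $V(z)=H(z)$, consider the minor $A_{\ell k}$ of $V(z)$. For $j=k,k-1,\dots,k+2-\ell$, subtract $z_{j1}/z_{j-1,1}$ times column $j-1$ from column $j$. This leaves $z_{j1}/z_{j-1,1}$ times column $j$ of $V'=V_N(z_N)\cdots V_2(z_2)$, whose top entry is $0$. The top entry of the remaining column is $z_{k+1-\ell,1}$. So $A_{\ell k}$ equals $z_{k1}$ times the minor of $V'$ in rows $2,\dots,\ell$ and columns $k+2-\ell,\dots,k$. Repeating gives \eqref{Hdef}.

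Finally, the $(i,j)$ entry of $U(d^{[1]})\cdots U(d^{[n]})$ is the total weight of the paths from $(1,i)$ to $(n,j)$ in $d$. By LGV its minor $A_{\ell k}$ is $\tau_{k\ell}$.
\end{proof}

\section{Geometric RSK with random input}\label{sec:random}

Let the $d_{mj}$ be independent, where $1/d_{mj}$ has the gamma distribution with shape parameter $\hat\theta_m+\theta_j>0$ and scale $1$. The law of $d$ is
\begin{equation}\label{input}
C^{-1}\prod_{m,j}d_{mj}^{-\hat\theta_m-\theta_j}e^{-1/d_{mj}}\,\frac{d(d_{mj})}{d_{mj}},
\qquad C=\prod_{m,j}\Gamma(\hat\theta_m+\theta_j).
\end{equation}
Adding a constant to every $\hat\theta_m$ and subtracting it from every $\theta_j$ does not change this law, so we may always arrange that $\theta_j<0<\hat\theta_m$.

\subsection{Whittaker functions}

For $\lambda\in\C^N$ and $y\in\R_+^N$, Givental's formula \cite{Gi} defines
\[
\Psi_\lambda(y)=\int_{\T_N(y)}x(z)^{-\lambda}e^{-\F(z)}\,\frac{dz}z .
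\]
Every ratio in $\F(z)$ is at most $\F(z)$, so
\begin{equation}\label{coercive}
y_{\ell+N-k}\,\F(z)^{k-N}\le z_{k\ell}\le y_\ell\,\F(z)^{N-k}\qquad(k<N).
\end{equation}
Thus $\F$ grows exponentially in $\max|\log z_{k\ell}|$, locally uniformly in $y$. It follows that $\Psi_\lambda(y)$ is finite, continuous in $y$ and entire in $\lambda$. Clearly $|\Psi_\lambda|\le\Psi_{\operatorname{Re}\lambda}$.

The involution $z^*_{k\ell}=1/z_{k,k+1-\ell}$ of $\T$ preserves $\F$, inverts each $x_k$, and replaces the shape $y$ by $y^*=(1/y_N,\dots,1/y_1)$. Using this involution and the scaling $z\mapsto sz$, we get
\begin{equation}\label{sym}
\Psi_\lambda(y)=s^{\sum_i\lambda_i}\,\Psi_{-\lambda}\bigl((sy)^*\bigr),\qquad s>0.
\end{equation}
For real $\theta$, define a probability measure on $\T_N(y)$ by
\[
\bar K(y,dz)=\Psi_\theta(y)^{-1}x(z)^{-\theta}e^{-\F(z)}\,\frac{dz}z .
\]
This is the kernel $\bar K^N_\theta$ of \cite{COSZ}.

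Write $\iota=\sqrt{-1}$, $L^2=L^2(\R_+^N,dy/y)$ and
\[
\hat f(\lambda)=\int_{\R_+^N}f(y)\Psi_\lambda(y)\,\frac{dy}y,\qquad
s_N(\lambda)=\frac1{(2\pi\iota)^NN!}\prod_{j\ne k}\Gamma(\lambda_j-\lambda_k)^{-1}.
\]
The Plancherel theorem \cite{STS,KL,Wa} states that $f\mapsto\hat f$ extends from continuous compactly supported functions to an isometry of $L^2$ into $L^2(\iota\R^N,s_N(\lambda)d\lambda)$. Call $f$ \emph{admissible} if $f\in L^2$ and $\int|f|\Psi_0\,dy/y<\infty$. Approximating such an $f$ in both norms shows that the extension is still given by the integral. Since $\overline{\Psi_\lambda}=\Psi_{-\lambda}$ on $\iota\R^N$, admissible functions satisfy
\begin{equation}\label{planch}
\int_{\R_+^N}fg\,\frac{dy}y=\int_{\iota\R^N}\hat f(-\lambda)\,\hat g(\lambda)\,s_N(\lambda)\,d\lambda .
\end{equation}
In particular, an admissible function is determined almost everywhere by its transform on $\iota\R^N$.

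\subsection{Main theorem}

For $y^0\in\R_+^N$, let $\mu_n(y^0,dy)$ be the law of the shape obtained by inserting $d^{[1]},\dots,d^{[n]}$ into an independent pattern with law $\bar K(y^0,\cdot)$. Put
\[
y^{0,M}=\bigl(e^{-M(N+1-2\ell)/2}\bigr)_{1\le\ell\le N},\qquad
R_n(\lambda)=\prod_{m=1}^n\prod_{i=1}^N\frac{\Gamma(\hat\theta_m+\lambda_i)}{\Gamma(\hat\theta_m+\theta_i)} .
\]

\begin{theorem}[{\cite[Theorem 3.9]{COSZ}}]\label{main}
Let $n\ge N$, and let $d$ have law \eqref{input} with $\theta_j<0<\hat\theta_m$ for all $j,m$.
\begin{enumerate}
\item[(i)] As $M\to\infty$, $\mu_n(y^{0,M},\cdot)$ has a weak limit $\mu_n$. This probability measure is determined by the formula
\[
\int f\,d\mu_n=\int_{\iota\R^N}\Bigl(\int_{\R_+^N}f(y)\Psi_\theta(y)\Psi_{-\lambda}(y)\frac{dy}y\Bigr)R_n(\lambda)\,s_N(\lambda)\,d\lambda,
\]
valid for all continuous compactly supported $f$ on $\R_+^N$.
\item[(ii)] For $s>0$,
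\[
\int e^{-sy_1}\mu_n(dy)=\int_{\iota\R^N}s^{\sum_i(\theta_i-\lambda_i)}\prod_{i,j=1}^N\Gamma(\lambda_i-\theta_j)\,R_n(\lambda)\,s_N(\lambda)\,d\lambda .
\]
\item[(iii)] The shape of the pattern $z(n)$ grown from the empty pattern has law $\mu_n$. Hence {\rm(ii)} is the Laplace transform of the partition function $z_{N1}(n)$, and determines its law.
\item[(iv)] The pattern $z(n)$ of \eqref{paths} has law $\int\mu_n(dy)\bar K(y,dz)$.
\item[(v)] If $n=N$, then
\[
\mu_N(dy)=C^{-1}e^{-1/y_N}\Psi_\theta(y)\Psi_{\hat\theta}(y)\,\frac{dy}y .
\]
Moreover $z_{NN}(N)$ is inverse-gamma with parameter $\sigma=\sum_i(\theta_i+\hat\theta_i)$, that is, $\int e^{-s/y_N}\mu_N(dy)=(1+s)^{-\sigma}$ for $s>0$.
\end{enumerate}
\end{theorem}

\subsection{Intertwining relation}

The starting point of \cite{COSZ} can be recovered afterwards. Let $\alpha+\theta_j>0$ for all $j$, and let $\Pi$ be the Markov kernel on $\T$ which inserts an inverse-gamma row with parameters $\alpha+\theta_j$. Define
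\begin{align*}
T_\alpha(y,\tilde y)&=\prod_{\ell=1}^N\Bigl(\frac{y_\ell}{\tilde y_\ell}\Bigr)^{\alpha}
\exp\Bigl(-\sum_{\ell=1}^N\frac{y_\ell}{\tilde y_\ell}-\sum_{\ell=1}^{N-1}\frac{\tilde y_{\ell+1}}{y_\ell}\Bigr),\\
\bar P(y,d\tilde y)&=\prod_j\Gamma(\alpha+\theta_j)^{-1}\,T_\alpha(y,\tilde y)\,\frac{\Psi_\theta(\tilde y)}{\Psi_\theta(y)}\,\frac{d\tilde y}{\tilde y}.
\end{align*}

\begin{corollary}[{\cite[Corollary 3.6]{COSZ}}]\label{inter}
$\bar K\Pi=\bar P\bar K$.
\end{corollary}

By the criterion of Rogers and Pitman \cite{RP}, this is what makes the shape a Markov chain when the initial pattern has law $\bar K(y^0,\cdot)$. The corollary plays no part in the proof of Theorem \ref{main}.

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{key}}\label{sec:key}

Each step of a path in $w$ leads from a diagonal $D_c$ to $D_{c-1}$. So the endpoints of a disjoint family prescribe which of its paths meet each diagonal. Disjoint paths also keep their order. Therefore:
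\begin{itemize}
\item[$(*)$] Disjoint families with the same endpoints cover the same number of cells of each diagonal, and each family is determined by the cells it covers.
\end{itemize}

The \emph{hook} from source $i$ to sink $j$ is the path which follows row $i$ to its \emph{corner} $(i,j)$ and then follows column $j$. Hooks joining increasing sources to increasing sinks are disjoint, so by LGV every minor of $X(w)$ is positive. For the minor $A_{ij}$ the hooks tile the rectangle $[1,i]\times[1,j]$. Any family with the same endpoints stays in this rectangle, so by $(*)$ there is no other. Hence
\begin{equation}\label{rect}
A_{ij}=\prod_{a\le i,\,b\le j}w_{ab}.
\end{equation}

\smallskip
\noindent\emph{Parts {\rm(a)} and {\rm(b)}.}
In the coordinates of $w$, the families counted by $\tau_{k\ell}$ start at $(n,1),\dots,(n,\ell)$, and those counted by $B_{n+1-\ell,k+1-\ell}$ start at $(n,1),\dots,(n+1-\ell,1)$. Both end at the sinks $k+1-\ell,\dots,k$. In either case, for each $r\le\ell$, exactly $r$ paths meet the $r$ cells of $D_{n-r}$. So the paths fill these diagonals, in a unique way, and then continue from the same $\ell$ cells of $D_{n-\ell}$. Thus $\tau_{k\ell}=B_{n+1-\ell,k+1-\ell}$, which is (a).

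The product of the $t_{ij}$ over $D_c$ telescopes to the determinant of the block whose main diagonal is all of $D_c$. This determinant is $A_{ab}$, so (b) follows from \eqref{rect}.

\smallskip
\noindent\emph{Bijectivity and part {\rm(c)}.}
Let $\mathcal A$ and $\mathcal B$ be the sets of real $n\times N$ matrices with all $A_{ij}>0$ and all $B_{ij}>0$, respectively. By \eqref{tri}, $X\mapsto A$ is a diffeomorphism from $\mathcal A$ onto $\R_+^{n\times N}$, with triangular Jacobian matrix and Jacobian $\prod_{i,j}A_{i-1,j-1}$. The factors which do not cancel in $dA/A$ are the $A_{ij}$ with $i=n$ or $j=N$. Hence
\[
\frac{dA}A=\frac{dX}{\Delta(X)},
\]
where $\Delta(X)$ is the product over all $c$ of the determinant of the block with main diagonal $D_c$.

Rotating a matrix through $180^\circ$ exchanges the systems $A$ and $B$, and preserves $dX$ and $\Delta$. So $X\mapsto B$ is a diffeomorphism from $\mathcal B$ onto $\R_+^{n\times N}$, and $dB/B=dX/\Delta(X)$ as well.

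In logarithmic coordinates the maps $w\mapsto A$ of \eqref{rect} and $B\mapsto t$ are linear and unitriangular. In particular $w\mapsto X(w)$ is a diffeomorphism onto $\mathcal A$. All minors of $X(w)$ are positive, so $\mathcal A\subset\mathcal B$, and rotation gives $\mathcal A=\mathcal B$. Thus $w\mapsto t$ is a diffeomorphism and
\[
\frac{dw}w=\frac{dA}A=\frac{dX}{\Delta(X)}=\frac{dB}B=\frac{dt}t .
\]

\smallskip
\noindent\emph{Part {\rm(d)}.}
For $2\le i\le n$, let $B'_i$ be the minor obtained from $B_{i1}$ by using row $i-1$ of $X$ in place of row $i$. Let $B'_1=B_{22}$, so that $B'_1/B_{11}=1/t_{11}$. We compute $B'_i/B_{i1}$ in two ways.

\begin{lemma}\label{vacancy}
For $1\le i\le n$, \ $B'_i/B_{i1}=\sum_{(a,b)\in D_{i-1}}1/w_{ab}$.
\end{lemma}

\begin{proof}
Let $r$ be the size of the minor $B_{i1}$. This minor is $A_{i+r-1,r}$, the weight of $r$ hooks which tile a rectangle. Their corners $(i,1),(i+1,2),\dots,(i+r-1,r)$ are the cells of $D_{i-1}$.

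Remove the cell $(i,1)$ from the first hook; if $i=1$, that hook disappears. The result is a family counted by $B'_i$. By $(*)$, every family counted by $B'_i$ covers the rectangle except for one cell of $D_{i-1}$, and is determined by that vacant cell. Every cell of $D_{i-1}$ occurs: when the corner of one hook is vacant, the next hook can be diverted through it, vacating its own corner.
\end{proof}

\begin{lemma}\label{telescope}
For $2\le i\le n$, \ $B'_i/B_{i1}=\sum_{j=1}^Nt_{i-1,j}/t_{ij}$.
\end{lemma}

\begin{proof}
Let $X^{ij}$ be the block with determinant $B_{ij}$. Let $v_{ij}\in\R^N$ be the first column of its inverse, placed in coordinates $j,j+1,\dots$ and padded with zeros. Set $v_{i,N+1}=0$. Thus $(Xv_{ij})_i=1$, and $(Xv_{ij})_a=0$ for the other rows $a$ of the block. By Cramer's rule, coordinate $j$ of $v_{ij}$ is $1/t_{ij}$, and $(Xv_{i1})_{i-1}=B'_i/B_{i1}$. We claim that
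\begin{equation}\label{three}
v_{ij}-v_{i,j+1}=\frac{t_{i-1,j}}{t_{ij}}\,v_{i-1,j}.
\end{equation}
Let $r$ be the size of $X^{i,j+1}$, with $r=0$ if $j=N$. Then $X^{i-1,j}$ has size $r+1$, and $X^{ij}$ has size $r$ or $r+1$. So both sides of \eqref{three} are supported on coordinates $j,\dots,j+r$, have $j$th coordinate $1/t_{ij}$, and are annihilated by rows $i,\dots,i+r-1$ of $X$. Their difference therefore lies in the kernel of the invertible block $X^{i,j+1}$, and vanishes. Now sum \eqref{three} over $j$ and apply row $i-1$ of $X$.
\end{proof}

The two lemmas give
\begin{equation}\label{diag}
\frac1{t_{11}}=\sum_{D_0}\frac1w,\qquad
\sum_j\frac{t_{i-1,j}}{t_{ij}}=\sum_{D_{i-1}}\frac1w\quad(2\le i\le n).
\end{equation}
Their proofs do not use $n\ge N$, and transposing $w$ transposes $X$ and $t$. Hence also $\sum_it_{i,j-1}/t_{ij}=\sum_{D_{1-j}}1/w$ for $2\le j\le N$. Every diagonal has now appeared exactly once, and adding gives (d). \qed

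\subsection{Proof of Theorem \ref{main}}

In this proof we \emph{define} $\mu_n$ as the law of the shape of $z(n)$. Then (iii) holds by Proposition \ref{NYprop}. The convergence in (i) is proved last.

\smallskip
\noindent\emph{The law of the pattern: part {\rm(iv)}.}
Cut $t$ along $D_{n-N}$. By Proposition \ref{key}(a), the entries on and below this diagonal form $z=z(n)$. Those on and above it form a pattern $q_{m\ell}=t_{m+1-\ell,N+1-\ell}$ of height $n$. In this way $\R_+^{n\times N}$ is identified with the set of pairs $(z,q)$ having a common shape $y$.

Row $k$ of $z$ is the diagonal ending at $(n,k)$, and row $m$ of $q$ is the diagonal ending at $(m,N)$. Each ratio in the two sums on the right of (d) involves two adjacent diagonals, so it belongs to exactly one of the two patterns. Thus (b) and (d) read
\[
\prod_iw_{ij}=x_j(z),\qquad \prod_jw_{ij}=x_i(q),\qquad
\sum_{i,j}\frac1{w_{ij}}=\F(z)+\F(q)+\frac1{q_{NN}}.
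\]
For $\nu\in\R^n$ put
\[
\Phi_\nu(y)=\int_{\T_n(y)}x(q)^{-\nu}e^{-\F(q)-1/q_{NN}}\,\frac{dq}q .
\]
Let $\lambda\in\C^N$ satisfy $\nu_i+\operatorname{Re}\lambda_j>0$ for all $i,j$, and let $g$ be a bounded Borel function on $\T$. By (c) and Fubini's theorem,
\begin{equation}\label{master}
\int g(z)\prod_{i,j}w_{ij}^{-\nu_i-\lambda_j}e^{-1/w_{ij}}\,\frac{dw}w
=\int_{\R_+^N}\Phi_\nu(y)\Bigl(\int_{\T_N(y)}g(z)\,x(z)^{-\lambda}e^{-\F(z)}\frac{dz}z\Bigr)\frac{dy}y .
\end{equation}
Taking $\lambda=\theta$ and $\nu=(\hat\theta_n,\dots,\hat\theta_1)$ proves (iv), with $\mu_n(dy)=C^{-1}\Psi_\theta\Phi_\nu\,dy/y$. Taking $g=1$ gives the absolutely convergent integral
\begin{equation}\label{cauchy}
\int_{\R_+^N}\Phi_\nu\Psi_\lambda\,\frac{dy}y=\prod_{i,j}\Gamma(\nu_i+\lambda_j).
\end{equation}
For $n=N$ we have $\Phi_\nu=e^{-1/y_N}\Psi_\nu$, and \eqref{cauchy} is the Bump-Stade identity \cite{St}.

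\smallskip
\noindent\emph{The integral formulas: parts {\rm(i), (ii)} and {\rm(v)}.}
We first check that $\Phi_\nu$ is admissible when $\nu\in\R_+^n$. The product $\Phi_\nu\Psi_0$ is integrable by \eqref{cauchy}. If $n=N$, so is $\Phi_\nu^2\le\Phi_\nu\Psi_\nu$. Adding a row to $q$ gives
\begin{equation}\label{rec}
\Phi_{(\nu,\alpha)}(\tilde y)=\int\Phi_\nu(y)\,T_\alpha(y,\tilde y)\,\frac{dy}y .
\end{equation}
Here $T_\alpha(y,\tilde y)\le\prod_\ell(y_\ell/\tilde y_\ell)^\alpha e^{-y_\ell/\tilde y_\ell}$. For $\alpha>0$ this bound is an integrable convolution kernel on the group $\R_+^N$. By Young's inequality, $\Phi_\nu\in L^2$ for every $n\ge N$.

The transform \eqref{cauchy} is symmetric in $\nu$, so permuting $\nu$ changes $\Phi_\nu$ only on a null set. Therefore
\begin{equation}\label{density}
\mu_n(dy)=C^{-1}\Psi_\theta(y)\Phi_{\hat\theta}(y)\,\frac{dy}y,
\qquad C^{-1}\hat\Phi_{\hat\theta}=R_n .
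\end{equation}
For $n=N$ this is the density in (v). By \eqref{diag}, $1/z_{NN}(N)=1/t_{11}=\sum_i1/w_{ii}$ is a sum of independent gamma variables with total parameter $\sigma$, which completes (v).

The formula in (i) is \eqref{planch} applied to $f\Psi_\theta$ and $C^{-1}\Phi_{\hat\theta}$. For (ii) we replace $f\Psi_\theta$ by $G(y)=e^{-sy_1}\Psi_\theta(y)$. By \eqref{sym},
\[
G(y)=s^{\sum_i\theta_i}\,\Phi_{-\theta}\bigl((sy)^*\bigr),\qquad
\Psi_{-\lambda}(y)=s^{-\sum_i\lambda_i}\,\Psi_\lambda\bigl((sy)^*\bigr),
\]
where $\Phi_{-\theta}$ has height $N$. The map $y\mapsto(sy)^*$ preserves $dy/y$, and $-\theta\in\R_+^N$. So $G$ is admissible, and \eqref{cauchy} gives
\[
\hat G(-\lambda)=s^{\sum_i(\theta_i-\lambda_i)}\prod_{i,j}\Gamma(\lambda_i-\theta_j).
\]
Now (ii) follows from \eqref{planch}.

\smallskip
\noindent\emph{The entrance law: convergence in part {\rm(i)}.}
Let $\e=e^{-M/2}$, let $\zeta$ have law $\bar K(y^{0,M},\cdot)$, and write $\zeta_{k\ell}=\e^{k+1-2\ell}u_{k\ell}$. Then $u$ has shape $\mathbf 1=(1,\dots,1)$, and $x(\zeta)=x(u)$ and $\F(\zeta)=\F(u)/\e$. So the law of $u$ is proportional to
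\[
x(u)^{-\theta}e^{-\F(u)/\e}\,\frac{du}u\qquad\text{on }\T_N(\mathbf 1).
\]
In logarithmic coordinates, $\F$ is a sum of exponentials of linear forms, and it tends to infinity at infinity by \eqref{coercive}. It is therefore strictly convex and has a unique minimizer $u^0$. Given a neighbourhood of $u^0$, there is $\delta>0$ such that $\F\ge\F(u^0)+2\delta$ outside it, while $\F\le\F(u^0)+\delta$ on a smaller neighbourhood. As $x(u)^{-\theta}e^{-\F(u)}$ is integrable, the outside has probability $O(e^{-\delta/\e})$. Thus $u\to u^0$ in probability as $M\to\infty$.

The involution $u\mapsto u^*$ preserves $\T_N(\mathbf 1)$ and $\F$, so it fixes $u^0$. Since it inverts the type, $x(u^0)=\mathbf 1$.

Multiplying each entry $(i,j)$ of a matrix by $\e^{j-i}$ multiplies the minor $A_{\ell k}$, $\ell\le k$, by $\e^{\ell(k-\ell)}=\prod_{r\le\ell}\e^{k+1-2r}$. By the uniqueness in \eqref{Hdef},
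\[
H(\zeta)_{ij}=\e^{j-i}H(u)_{ij}.
\]
Hence $H(\zeta)\to\operatorname{diag}x(u^0)=I$ in probability. By Proposition \ref{NYprop},
\[
H\bigl(\zeta\leftarrow d^{[1]}\leftarrow\dots\leftarrow d^{[n]}\bigr)=H(\zeta)\,H(z(n))\longrightarrow H(z(n))
\]
in probability. The entries of a pattern are ratios of the minors \eqref{Hdef}, and these minors of $H(z(n))$ are positive. So the whole pattern $\zeta\leftarrow d^{[1]}\leftarrow\dots\leftarrow d^{[n]}$ converges in probability to $z(n)$. In particular $\mu_n(y^{0,M},\cdot)\to\mu_n$ weakly. \qed

\subsection{Proof of Corollary \ref{inter}}

Adding a constant to the $\theta_j$ and subtracting it from the row parameters leaves $\bar K$, $\Pi$, $\bar P$ and the density in \eqref{density} unchanged. So Theorem \ref{main}(iv) and that density are valid for all parameters with positive sums, and we may assume that $\alpha>0$ and $\theta\in\R_+^N$.

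Give the first $N$ rows arbitrary parameters $\nu_m>-\min_j\theta_j$, and give row $N+1$ the parameter $\alpha$. By \eqref{rec} and \eqref{density}, $\mu_{N+1}=\mu_N\bar P$. Computing the law of $z(N+1)$ in two ways, we find $\mu_N\bar K\Pi=\mu_N\bar P\bar K$.

Let $g\ge0$ be continuous with compact support in $\T$, and put $G_1=\Phi_\theta\cdot\bar K\Pi g$ and $G_2=\Phi_\theta\cdot\bar P\bar Kg$. Both are continuous, by dominated convergence. Since $\mu_N$ is proportional to $\Phi_\theta\Psi_\nu\,dy/y$, we have shown that $\hat G_1(\nu)=\hat G_2(\nu)<\infty$ for all real $\nu$ with $\nu_m>-\min_j\theta_j$. This region contains $0$, so by analyticity the transforms agree on $\iota\R^N$.

Now $G_1\le\|g\|_\infty\Phi_\theta$ lies in $L^2$. So does $G_2$, by Young's inequality, because it is at most a constant times $\int T_\alpha(y,\tilde y)(\Psi_\theta\bar Kg)(\tilde y)\,d\tilde y/\tilde y$ and $\Psi_\theta\bar Kg$ is continuous with compact support. Thus $G_1$ and $G_2$ are admissible and have the same transform. By continuity they are equal everywhere. \qed

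\end{document}
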